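\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tO}{\widetilde O}
\newcommand{\SSS}{\mathcal S}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\re}{Re}

\title{Near-Linear Output-Sensitive Subset Sum:\\ Possible on the Real RAM, Impossible by Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Given $n$ numbers and a target $t$, can we list the $s$ subset sums up to $t$ in time $\tO(n+s)$? The best known bounds are $\tO(s^{4/3})$ [Bringmann, Nakos; STOC~'20] and $\tO(s\sqrt n)$ [Bringmann, Fischer, Nakos; SODA~'25]. Both algorithms cover the relevant pairs of partial sums by product sets and compute a full sumset for each product.

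We settle the question in two models, with opposite answers. On the real RAM, without a floor function, we give a randomized $\tO(n+s)$-time algorithm for arbitrary real inputs. The previous bound in this model was $\tO(n+s^{4/3})$ [Fischer; SODA~'25]. In contrast, we construct integer instances on which \emph{every} covering costs $s^{1+\delta}$, for an absolute constant $\delta>0$. Such a bound was known only for coverings by intervals, and the general case was left open by Bringmann and Nakos. The instances come from number fields of large degree. Our algorithm multiplies long numbers at unit cost, and the question remains open for general word RAM algorithms.
\end{abstract}

\section{Introduction}
Let $X$ be a multiset of $n$ nonnegative numbers and let $t$ be a target. We write $\SSS(X,t)$ for the set of sums of sub-multisets of $X$ that are at most $t$, and $s=|\SSS(X,t)|$. Bellman's dynamic program~\cite{Bel57} solves Subset Sum by listing this set in time $O(sn)$. For integers, Bringmann's algorithm~\cite{Bri17} lists it in time $\tO(n+t)$, but $t$ can be far larger than $s$. Bringmann and Nakos~\cite{BN20} asked for an algorithm that subsumes both bounds:
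\begin{quote}\centering
\emph{Can $\SSS(X,t)$ be computed in time $\tO(n+s)$?}
\end{quote}

\subsection{State of the Art}
Bringmann and Nakos achieved time $\tO(s^{4/3})$, and Bringmann, Fischer and Nakos~\cite{BFN25} achieved $\tO(s\sqrt n)$. Chan~\cite{Cha26} derandomized both algorithms, and Vaughn~\cite{Vau26} extended the second bound to every fixed dimension. For real inputs, Fischer~\cite{Fis25} obtained time $\tO(n+s^{4/3})$ on the real RAM. The recent advances in terms of the largest item~\cite{CMZ26,JM26} concern a different parameter.

The common bottleneck is the \emph{prefix-restricted sumset}. Given sets $A,B$ and a target $t$, call a pair $(a,b)\in A\times B$ \emph{feasible} if $a+b\le t$. The task is to compute the set $C$ of sums of feasible pairs. Full sumsets can be computed in near-linear output-sensitive time, but $A+B$ can be much larger than $C$. The known algorithms therefore construct a \emph{covering}: a family of products $A'\times B'\subseteq A\times B$ whose union contains all feasible pairs. They then pay its \emph{cost} $\sum|A'+B'|$.

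If all sets $A',B'$ must be intervals in sorted order, then cost $\Omega(|C|^{1.047})$ is sometimes necessary~\cite[Theorem~2.12]{BN20}. Bringmann and Nakos point out that their proof depends on this restriction, and leave open whether general coverings of near-linear cost exist.

\subsection{Our Contribution}
Our first result answers the question positively on the real RAM.

\begin{theorem}[Subset Sum]\label{thm:main}
Given a multiset $X$ of $n$ nonnegative reals and a target $t\ge0$, a randomized real RAM algorithm computes $\SSS(X,t)$ in time $\tO(n+|\SSS(X,t)|)$, with high probability.
\end{theorem}

It follows from a near-linear algorithm for prefix-restricted sumsets (Theorem~\ref{thm:prefix}), which does not construct a covering. Our second result shows that coverings could not have given this bound.

\begin{theorem}[Coverings]\label{thm:lower}
There is a constant $\delta>0$ with the following property. There are disjoint sets $A,B\subseteq\{1,\dots,t\}$ with $s=|\SSS(A\cup B,t)|$ arbitrarily large, such that every covering of $(A,B,t)$ has cost at least $s^{1+\delta}$. The same bound holds for the expected cost of any random family of products that covers each feasible pair with probability at least $\frac12$.
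\end{theorem}

Here $s\ge|A|+|B|$ and $s\ge|C|$, so this resolves the question on general coverings. The theorem also applies directly to Subset Sum. Suppose that an algorithm forms sums by sumset computations and pays for their output sizes, and that it tries each feasible subset with probability at least $\frac12$. On input $A\cup B$, a computation $Y+Y'$ covers the products $(Y\cap A)\times(Y'\cap B)$ and $(Y'\cap A)\times(Y\cap B)$. So the algorithm needs time $\Omega(s^{1+\delta})$, however it chooses the operands. This class contains the algorithms of~\cite{Bel57,BN20,BFN25,Vau26}, and none of its members can run in time $\tO(s\cdot n^{o(1)})$.

\paragraph{What Remains Open}
We do not settle the question on the word RAM. The algorithm of Theorem~\ref{thm:main} multiplies numbers with a near-linear number of bits at unit cost, so it gives no new word RAM bound. Theorem~\ref{thm:lower} concerns coverings only, and its constant $\delta$ is very small.

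\subsection{Outline}
Section~\ref{sec:prelims} fixes the model, and Section~\ref{sec:overview} explains the ideas and their origins. Section~\ref{sec:alg} proves Theorem~\ref{thm:main} and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The two proofs are independent.

\section{Preliminaries}\label{sec:prelims}
We write $[k]=\{1,\dots,k\}$ and $A+B=\{a+b:a\in A,\,b\in B\}$. Nonempty finite sets of reals satisfy $|A+B|\ge|A|+|B|-1$.

\paragraph{Machine Model}
The real RAM adds, subtracts, multiplies, divides and compares reals in unit time. It also has integer words of logarithmic length, with the usual operations and random bits. There is no floor function, and reals cannot be converted into words. Two real polynomials of degree $p$ can be multiplied in time $\tO(p)$~\cite{CK91}.

\paragraph{Randomization}
Our subroutines receive a parameter $N$ that is at least their input size. For them, $\tO$ hides factors $\polylog N$, and \emph{with high probability} means with probability $1-N^{-c}$ for any desired constant $c$.

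\begin{lemma}[Kernel Sampling]\label{lem:kernel}
Let $q=N^{\Theta(1)}$ be a sufficiently large prime. Let $M\in\FF_q^{r\times d}$ be given by a linear circuit with $O(m)$ gates, where $r,d=O(m)$ and $m\le N$. With high probability we can sample a uniformly random vector of $\ker M$ in time $\tO(dm)$.
\end{lemma}
\begin{proof}
Reversing the circuit gives a circuit for $M^{\mathsf T}$. For a random diagonal matrix $R$, the matrix $M^{\mathsf T}RM$ has the same kernel as $M$ with probability at least $1-d/q$, by Cauchy--Binet and Schwartz--Zippel. Kaltofen and Saunders~\cite{KS91} sample from the kernel of a $d\times d$ matrix using $O(d)$ matrix-vector products and $\tO(d^2)$ further operations, with failure probability $d^{O(1)}/q$.
\end{proof}

\section{Overview}\label{sec:overview}

\paragraph{Suppressing Infeasible Pairs}
We weight each element exponentially in its \emph{rank}. Then one feasible pair outweighs all infeasible pairs together, so we can hash the sums into few buckets even when most sums are infeasible. Exponential weights go back to Yuval~\cite{Yuv76}, and we combine them with the scaling method used in~\cite{CL15,BN20}.

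\paragraph{Hashing Reals}
Reals cannot be reduced modulo a prime, and the weights cannot certify that two real sums are equal. We therefore assign integer labels, chosen at random subject to additive relations that we have verified exactly. The labels on the smaller of the two sets have so few degrees of freedom that the linear algebra takes near-linear time. Learning constraints from a sample is in the spirit of Clarkson~\cite{Cla95} and of Kane, Lovett and Moran~\cite{KLM19}.

\paragraph{Hard Instances}
As in~\cite{BN20}, we build $A$ and $B$ from blocks $A_x$ and $B_y$. All diagonal sumsets $A_x+B_x$ are large and nearly equal, and the other feasible block sumsets are small. A cheap covering must therefore handle many diagonal blocks in one product. We prevent this by making $A_x+B_y$ large and infeasible along the edges of a digraph. The digraph must be acyclic and have polynomially large chromatic number. To keep the blocks of polynomial size, its edges must also be testable from one random symbol of each endpoint.

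\paragraph{The Digraph}
We join $(h,u)$ to $(h',u')$ if $h-h'=P(u-u')$ for a fixed polynomial $P$. Over number fields of bounded root discriminant, such an equation can be tested at one random real embedding. This use of number fields is due to Goh and Hatami~\cite{GH26}, following the disproof of the unit distance conjecture~\cite{ABG26}. Our polynomial is positive at one embedding, which gives acyclicity.

We bound independent sets by a weight on the edges whose Fourier transform has almost nonnegative real part. This is the method of van der Corput sets~\cite{KM78,Gre24}; see~\cite{Ope26} for a related power saving over the integers. The difficulty here is that complex phases accumulate over the many places of the field. We choose $P$ so that its even part has nontrivial zeros at every place but one. On these zeros the edge relation is symmetric, and the phases disappear. The even part has no nontrivial zero in the field itself, but signed weights can imitate all the local zeros at once.

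\section{Subset Sum on the Real RAM}\label{sec:alg}

\subsection{Sums of Labels}

\begin{lemma}[Label Sums]\label{lem:labels}
Let $A,B$ be sets of reals with labels $\phi:A\sqcup B\to\{0,\dots,q-1\}$, where $q=N^{O(1)}$. Let $L=\{\phi(a)+\phi(b):(a,b)\text{ feasible}\}$. With high probability we can compute $L$, and a feasible witness pair for each of its elements, in time $\tO(|A|+|B|+|L|)$.
\end{lemma}
\begin{proof}
Sort $A\cup(t-B)$. Let $r(a)$ be the rank of $a$ and $r'(b)$ the rank of $t-b$, so that $(a,b)$ is feasible if and only if $r(a)\le r'(b)$. Put $\Gamma=|A||B|+1$. For a prime $p$, compute
\[
\Big(\sum_{a\in A}\Gamma^{-r(a)}z^{\phi(a)\bmod p}\Big)\Big(\sum_{b\in B}\Gamma^{r'(b)}z^{\phi(b)\bmod p}\Big)\bmod(z^p-1)
\]
in time $\tO(|A|+|B|+p)$. A feasible pair contributes at least $1$, and all infeasible pairs together contribute less than $1$. Comparing the coefficients with $1$ thus gives $L\bmod p$.

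Suppose we know a superset $T\supseteq L$ in $[0,2q]$. Draw $p$ from the first $2|T|\lceil\log_2 2q\rceil$ primes. A fixed element of $T\setminus L$ is congruent to an element of $L$ with probability at most $\frac12$. So $O(\log N)$ trials determine $L$, in time $\tO(|A|+|B|+|T|)$.

To obtain a superset, let $L_j$ be the set of label sums for the labels $\lfloor\phi/2^j\rfloor$. Then $|L_j|\le2|L|$ and $L_j\subseteq\{2\ell+e:\ell\in L_{j+1},\,e\in\{0,1,2\}\}$. We compute $L_j$ for $j=\lceil\log_2q\rceil,\dots,0$.

For witnesses, subsample $A$ at each rate $2^{-i}$, $O(\log N)$ times. With high probability, each $\ell\in L$ has a sample in which exactly one element $a$ belongs to a witness. Split each sample by each bit of the index of its elements, and run the test with $T=L$ on both halves. This detects uniqueness and reveals $a$. For $b$ take the smallest element with label $\ell-\phi(a)$.
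\end{proof}

\subsection{Prefix-Restricted Sumsets}

\begin{theorem}[Prefix-Restricted Sumsets]\label{thm:prefix}
Given sets of reals $A,B$ and a target $t$, we can compute $C=(A+B)\cap(-\infty,t]$ with high probability, in expected time $\tO(|A|+|B|+|C|)$.
\end{theorem}

Call an instance \emph{regular} if $A$ is nonempty and, for some $m$, we have $|A|,|B|\le2m$ and every $a\in A$ lies in at least $m$ feasible pairs. It suffices to solve regular instances. Indeed, sort both sets and consider a feasible pair $(a_i,b_j)$ with $i\le j$; the case $i>j$ is symmetric. Let $m$ be the power of two with $m\le j<2m$. Keep the first $2m$ elements of $B$, and those among the first $2m$ elements of $A$ that are feasible with $b_m$. This instance is regular and contains $(a_i,b_j)$. There are $O(\log N)$ such instances, and their outputs lie in $C$.

Fix a regular instance, and write $s=|C|\ge m$ in this subsection. For $A'\subseteq A$, let $G(A')$ be the bipartite graph on $B\sqcup C$ with an edge $\{b,a+b\}$ for each feasible $(a,b)\in A'\times B$. We store only the non-isolated vertices of $C$, in a search tree. A feasible pair $(a,b)\in A\times B$ is \emph{internal} for $A'$ if $b$ and $a+b$ are connected in $G(A')$, and \emph{crossing} otherwise.

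\begin{lemma}[Few Crossing Pairs]\label{lem:cross}
For any sequence $a_1,a_2,\dots$ of distinct elements of $A$, the total number of pairs $(a_i,b)$ that are crossing for $\{a_1,\dots,a_{i-1}\}$ is $O(s\log N)$.
\end{lemma}
\begin{proof}
Sum the binary logarithm of the component size over all vertices. This potential lies between $0$ and $3s\log_2 3s$. Now insert the edges of $a_i$, which form a matching, and mark a largest old component inside each new component. The component of every unmarked vertex at least doubles. Each crossing edge has an unmarked endpoint, and these endpoints are distinct.
\end{proof}

\paragraph{Labelings}
Let $q$ be a random prime in $[N^c,2N^c]$ for a large constant $c$. Each quadruple $(a,b,a',b')$ defines a linear form $\phi(a)+\phi(b)-\phi(a')-\phi(b')$ on $\FF_q^{A\sqcup B}$. Call the form \emph{true} if $a+b=a'+b'$ and \emph{false} otherwise. Let $\mathcal T$ be the span of the true forms. A labeling $\phi$ is \emph{sound} if no false form vanishes on it.

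\begin{lemma}[Soundness]\label{lem:sound}
With high probability over $q$, the following holds for all subsets of $\mathcal T$: a uniformly random common zero of the subset is sound with high probability.
\end{lemma}
\begin{proof}
Over $\mathbb Q$, a false form is not spanned by the true forms, since the input numbers satisfy the latter and not the former. Adding it thus increases the rank, as witnessed by a nonzero minor of absolute value $2^{O(m)}$. There are $O(m^4)$ false forms, so for all but $O(m^5)$ primes none of them lies in $\mathcal T$. Each then vanishes on a random common zero with probability $1/q$.
\end{proof}

Let $F$ be a spanning forest of $G(A')$, and root each tree that meets $B$ at a vertex of $B$. Given labels on $A$ and on the roots, we \emph{propagate} them by requiring $\phi(a+b)=\phi(a)+\phi(b)$ on all edges of $F$. The \emph{defect} of an internal pair $(a,b)$ is $\phi(a)+\phi(b)-\phi(a+b)$. This is a linear form in the labels on $A$ alone. It lies in $\mathcal T$, being a sum of true forms along the closed walk that the pair forms with $F$. Any $O(m)$ defects can be evaluated by a linear circuit with $O(m)$ gates: at most $|B|$ vertices of $C$ have degree two or more in $F$, and we evaluate a leaf only if it is needed.

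\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
\emph{Phase 1: Reducing the dimension.}
Start with $A^*=\emptyset$ and process each $a\in A$. Sample $O(\log N)$ of its feasible pairs. If one is internal for $A^*$, record it. Otherwise add $a$ to $A^*$ and update a spanning forest of $G(A^*)$. With high probability each added element has at least $m/2$ crossing pairs. By Lemma~\ref{lem:cross}, the final size $d=|A^*|$ satisfies $dm=O(s\log N)$. So this phase takes time $\tO(s)$.

The defect of the pair recorded for $a\notin A^*$ is $\phi(a)$ plus a form in the labels on $A^*$. Hence the labelings of $A$ on which all recorded defects vanish are parameterized by an injective linear map $E:\FF_q^d\to\FF_q^A$ with $O(m)$ gates.

\emph{Phase 2: Doubling.}
Order $A$ at random, and let $A_i$ consist of the first $\min(2^i,|A|)$ elements. We compute a spanning forest of $G(A_0)$ directly. Given a spanning forest $F$ of $G(A_i)$, we proceed as follows.
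\begin{enumerate}[label=(\arabic*),nosep]
\item Draw $m$ feasible pairs of $A\times B$ uniformly and independently. Keep those internal for $A_i$.
\item By Lemma~\ref{lem:kernel}, draw a uniformly random labeling of $A$ in the image of $E$ on which the defects of the kept pairs, with respect to $F$, vanish.
\item Give the roots of $F$ independent random labels, and propagate to obtain labels on $B$.
\item Apply Lemma~\ref{lem:labels} to $A_{i+1}$ and $B$. For each witness $(a,b)$, add the edge $\{b,a+b\}$ to $F$ unless its endpoints are already connected.
\end{enumerate}

For correctness, note that $\phi$ is a uniformly random common zero of forms in $\mathcal T$. These are the recorded defects, the sampled defects, and the true forms given by two edges of $F$ at a vertex of $C$. So $\phi$ is sound with high probability. Let $(a,b)\in A_{i+1}\times B$ be feasible, and let $(a',b')$ be the witness with the same label sum. Soundness gives $a+b=a'+b'$. With high probability $b$ and $b'$ lie in the same tree of the old forest, because otherwise the label sums agree only with probability $1/q$. Hence the new forest connects $b$ to $a+b$, and so it spans $G(A_{i+1})$. The sums in the last forest are exactly $C$.

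Steps (1)--(3) take time $\tO(s+dm)=\tO(s)$. For step (4) we count the label sums modulo $q$; there are at most twice as many integer label sums. They come from three kinds of pairs.
\begin{itemize}
\item \emph{Internal pairs with defect zero.} Their label sum is $\phi(a+b)$, which takes at most $s$ values.
\item \emph{Internal pairs with nonzero defect.} View the defects as forms on $\FF_q^d$, and assign the zero form to crossing pairs. Among $m+1$ samples, at most $d$ lie outside the span of the others. By symmetry, the expected fraction of forms outside the span of $m$ samples is at most $d/m$. So the expected number of these pairs is at most $4m^2\cdot d/m=\tO(s)$.
\item \emph{Crossing pairs.} Let $c_j$ be the expected number of pairs of the $j$-th element that are crossing for its predecessors. By symmetry $c_j$ is nonincreasing, and each element of $A_{i+1}\setminus A_i$ has $c_{2^i+1}$ crossing pairs for $A_i$ in expectation. The expected total is at most $c_1+\dots+c_{2^i}=\tO(s)$ by Lemma~\ref{lem:cross}.
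\end{itemize}
Each of the $O(\log N)$ rounds thus takes expected time $\tO(s)$.
\end{proof}

\subsection{The Full Algorithm}
The remaining reduction is the color-coding recursion of~\cite{Bri17,BN20,BFN25}, with the targets of~\cite{Vau26}. We include it to confirm that it works for reals.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=|\SSS(X,t)|$, assume first that we know some $N\ge n+s$, and let $K=\Theta(\log N)$ be sufficiently large. On input $(Y,\tau)$, initially $(X,t)$, discard the items above $\tau$ and solve the case $|Y|\le1$ directly. Otherwise, distribute the items of size at most $\tau/K^5$ randomly into $K$ parts. Recurse on each part with target $\tau/(K-1)$, and add up the results by Theorem~\ref{thm:prefix} with target $\tau$. Call the outcome $Z$. Then distribute the other items randomly into $K^{10}$ buckets, and add each bucket (together with $0$) to $Z$ by Theorem~\ref{thm:prefix}. Repeat this last step $K$ times, always starting from $Z$, and return the union.

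Every reported number is a subset sum. Conversely, fix a subset with sum at most $\tau$. By Hoeffding's inequality, its small items contribute more than $\tau/K+\tau/K^2$ to a given part with probability at most $e^{-2K}$, and this threshold is below $\tau/(K-1)$. It has at most $K^5$ large items, and each repetition separates them with probability at least $\frac12$. The recursion has depth at most $K$ with high probability, since two items stay together for $\ell$ levels with probability at most $K^{-\ell}$. By a union bound over the calls, each fixed subset sum is found with high probability.

All sets in a call are subsets of $\SSS(Y,\tau)$, so the call takes expected time $\tO(|Y|+|\SSS(Y,\tau)|)$. At depth $\ell\le K$ there are at most $K^\ell\le4(K-1)^\ell$ calls. They have disjoint items and target $t/(K-1)^\ell$. They split into four groups, each of whose outputs have their sumset inside $\SSS(X,t)$. Hence $\sum(|\SSS(Y,\tau)|-1)\le4s$ on each level. Each level has at most $n$ nonempty calls, so the total expected time is $\tO(n+s)$.

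Finally, try $N=2n,4n,\dots$, each $O(\log N)$ times. Abort a run if a set exceeds size $N$ or the time exceeds $N\polylog N$. If $s>N$, then with high probability a completed run would contain any $N+1$ fixed subset sums, so the run is aborted. If $s\le N$, a completed run is correct with high probability. Once $N\ge n+s$, some run completes with high probability.
\end{proof}

\section{Lower Bound for Coverings}\label{sec:lower}

\subsection{From Digraphs to Sumsets}
Given a relation $\to$, call a set \emph{independent} if it contains no distinct $x,y$ with $x\to y$.

\begin{theorem}[The Digraph]\label{thm:digraph}
There are a constant $\gamma\in(0,1)$ and a finite alphabet $\Sigma$ such that the following exist for infinitely many $D$: a number $k\le2^{O(D)}$, a reflexive relation $\to$ on $[k]$, words $\bar x\in\Sigma^D$ for $x\in[k]$, and a set $R\subseteq\Sigma^2$, with these properties.
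\begin{enumerate}[label=(\arabic*),nosep]
\item If $x\to y$ then $x\ge y$.
\item If $x\to y$ then $(\bar x_i,\bar y_i)\in R$ for all $i$. Otherwise $(\bar x_i,\bar y_i)\notin R$ for at least $\gamma D$ positions $i$.
\item Every independent set has size at most $2^{-D}k$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use integer vectors with $d=D|\Sigma|$ coordinates, indexed by $[D]\times\Sigma$. For integer constants $T$ and $M$, define
\begin{align*}
U_x&=\{u\in[0,TM)^d: M\text{ divides }u_{i,\bar x_i}\text{ for all }i\},\\
W_y&=\{w\in[0,M)^d: w_{i,e}=0\text{ whenever }(e,\bar y_i)\notin R\}.
\end{align*}
Put $Z=(TM)^d$ and $G=((T+1)M)^d$. Choose $T$ so that $G\le2^{D/2}Z$ and $(T/2)^d\ge2k$, and choose $M$ so that $M^{\gamma D}\ge k^2$. Then $G=2^{O(D)}$. We read vectors as integers in base $(T+1)M$. The sums $u+w$ involve no carries and are less than $G$. We need two facts.
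\begin{enumerate}[label=(\roman*)]
\item If $x\not\to y$, then $|U_x+W_y|\le G/k^2$. Indeed, in $\gamma D$ fixed coordinates all sums are multiples of $M$.
\item If $x\to y$, and $U'\subseteq U_x$ and $W'\subseteq W_y$ have densities $\alpha$ and $\beta$, then $|U'+W'|\ge\alpha\beta Z$. Indeed, $u+w$ determines the $D$ coordinates $w_{i,\bar x_i}$, and these are unconstrained in $W_y$. So each sum has at most $|W_y|/M^D$ representations, while $|U_x|=Z/M^D$.
\end{enumerate}
The instance has target $t=(22k+1)G-1$, and $A$ and $B$ are the unions of the blocks
\[
A_x=(12k+x)G+U_x,\qquad B_y=(10k-y)G+W_y\qquad(x,y\in[k]).
\]
A pair in $A_x\times B_y$ is feasible exactly if $x\le y$. The sums with $x=y$ lie in one interval of length $G$. If $x<y$ then $x\not\to y$, so by (i) these blocks contribute at most $G$ sums in total. Two elements of $A$, or any three items, exceed $t$. Moreover $|A|\le Z$, and both $|B|$ and $|B+B|$ are at most $2k(2M)^d\le Z$. Hence $Z\le s\le6G$.

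Consider a product $A'\times B'$. Let $\alpha_x$ and $\beta_x$ be the densities of $A'$ in $A_x$ and of $B'$ in $B_x$, and call $\mu=\sum_x\alpha_x\beta_x$ its \emph{mass}. The nonzero densities fall into $O(D)$ dyadic ranges. So there are $\alpha,\beta$ and a set $I\subseteq[k]$ such that $\alpha_x\ge\alpha$ and $\beta_x\ge\beta$ on $I$, and $|I|\alpha\beta=\Omega(\mu/D^2)$.

Let $J=\{x-y:x,y\in I,\ x\to y\}$. Each $x\in I$ has at most $|J|-1$ smaller neighbors in $I$. Greedy coloring thus splits $I$ into $|J|$ independent sets, and $|J|\ge2^D|I|/k$. Different values of $x-y$ give disjoint sums. By (ii),
\[
|A'+B'|\ge|J|\,\alpha\beta Z=\Omega\Big(\frac{2^DZ}{D^2}\cdot\frac\mu k\Big).
\]
All pairs in $A_x\times B_x$ are feasible, so the expected total mass of the family is at least $k/2$. Its expected cost is therefore $\Omega(2^{D/2}G/D^2)$, which is at least $s^{1+\delta}$ for a constant $\delta>0$.
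\end{proof}

\subsection{Number Fields}
There are totally real number fields $\KK$ of arbitrarily large degree $D$ with discriminant $\Delta\le2^{O(D)}$~\cite{Mar78}. Fix one, with ring of integers $\OO$ and real embeddings $\sigma_1,\dots,\sigma_D$. From now on all implied constants are absolute, unless stated otherwise.

\paragraph{Adeles}
We use the following standard facts~\cite{Tat67}. At a finite place $v$, let $\OO_v$ be the local ring of integers, $N_v$ the size of its residue field, and $\pi_v$ a uniformizer, with $|\pi_v|_v=1/N_v$. At a real place put $N_v=2$ and $\pi_v=\frac12$. An idele $y$ has norm $\|y\|=\prod_v|y_v|_v$, and nonzero elements of $\KK$ have norm $1$. The standard character $e=\prod_ve_v$ of the adeles is trivial on $\KK$, and every additive character of $\KK$, hence also of $\OO$, has the form $x\mapsto e(\beta x)$ for an adele $\beta$. Normalize Haar measure so that $\KK$ has covolume $1$, and put $\hat f(\beta)=\int f(x)e(\beta x)\,dx$. Poisson summation then reads $\sum_{x\in\KK}f(x)=\sum_{\rho\in\KK}\hat f(\rho)$. The different gives an idele $\dd$ of norm $1/\Delta$ with real components $1$. At finite places, $\chi_v(x)=e_v(x/\dd_v)$ is trivial on $\OO_v$ but not on $\pi_v^{-1}\OO_v$.

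At most $D$ places lie above each prime, so $\sum_vN_v^{-3/2}=O(D)$. In particular,
\begin{equation}\label{eq:count}
\#\Big\{(n_v)_v:\ n_v\in\mathbb Z_{\ge0},\ \prod_vN_v^{n_v}\le X\Big\}\le X^2\prod_v(1-N_v^{-2})^{-1}\le2^{O(D)}X^2.
\end{equation}

\paragraph{Boxes and Heights}
The \emph{box} $\Omega_y$ consists of the adeles $x$ with $|x_v|_v\le|y_v|_v$ for all $v$. We write $j\Omega_y$ for its $j$-fold sumset, which is the box with real sides $j$ times as long. By the product formula, two elements of $\KK$ in a translate of $\Omega_y$ are at distance at least $|y_{\sigma_1}|/(2^{D-1}\|y\|)$ under $\sigma_1$. Hence
\begin{equation}\label{eq:box}
\text{every translate of $\Omega_y$ contains at most $1+2^D\|y\|$ elements of $\KK$.}
\end{equation}
For an adele $\beta$ define
\[
\hgt(\beta)=\prod_v\max(1,|\dd_v\beta_v|_v),\qquad\dist_y(\beta)=\min_{\rho\in\KK}\hgt(y(\beta-\rho)).
\]
Note that $\hgt(\beta+\beta')\le2^D\hgt(\beta)\hgt(\beta')$.

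Let $\nu_v$ be the uniform distribution on $\OO_v$ at finite places. At real places let it have a fixed smooth even density that is positive exactly on $(-1,1)$. Let $\varphi_y$ be the density of $yx$ for $x\sim\bigotimes_v\nu_v$. It is supported on $\Omega_y$ and bounded by $2^{O(D)}/\|y\|$. For a vector $u$ we put $\varphi_y(u)=\prod_i\varphi_y(u_i)$.

\begin{lemma}[Poisson Summation]\label{lem:poisson}
Let $f(x)=\varphi_y(x)e(g_1x+g_2x^2)$, and suppose that $X=\hgt(yg_1)\hgt(y^2g_2)\le\|y\|$. For all adeles $x_0$ and $\beta$,
\[
\Big|\sum_{x\in\KK}f(x-x_0)-\int f\Big|\le\frac{2^{O(D)}X}{\|y\|},\qquad
\Big|\sum_{x\in\KK}f(x)e(\beta x)\Big|\le\frac{2^{O(D)}X}{\dist_y(\beta)}.
\]
\end{lemma}
\begin{proof}
Choose an idele $z$ with $|z|_v=|y|_v/\max(1,|\dd yg_1|_v,|\dd y^2g_2|_v)$. Then $\|z\|\ge1$, and $\hgt(z\omega)\ge\hgt(y\omega)/X$ for all $\omega$. At finite places $f$ is invariant under shifts by $z_v\OO_v$. So $\hat f(\omega)=0$ unless $|\dd z\omega|_v\le1$ for all finite $v$. Three integrations by parts at each real place give $|\hat f(\omega)|\le2^{O(D)}\hgt(z\omega)^{-3}$.

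The support of $\hat f$ is covered by translates of $\Omega_{1/(\dd z)}$, indexed by $j\in\mathbb Z^D$, on which $\hgt(z\omega)\ge\prod_i\max(1,|j_i|)$. By~\eqref{eq:box}, each contains $2^{O(D)}$ points of any coset of $\KK$. So $\hgt(z\omega)^{-2}$ sums to $2^{O(D)}$ over these points. Hence the sum of $|\hat f(\omega)|$ over any subset of a coset is at most $2^{O(D)}X/\min\hgt(y\omega)$. Both claims follow by Poisson summation, using $\hgt(y\rho)\ge\|y\|/\Delta$ for $\rho\in\KK\setminus\{0\}$.
\end{proof}

The first bound, with $g_1=g_2=0$, gives a converse to~\eqref{eq:box}. There is an absolute constant $T_0$ such that, if $\|y\|\ge T_0^D$, every translate of $\Omega_y$ contains at least $2^{-O(D)}\|y\|$ elements of $\KK$. In particular there is $\theta\in\OO$ with $\sigma_1\theta\in[T_0,3T_0]$ and $\sigma_i\theta\in[-3T_0,-T_0]$ for all $i>1$.

\subsection{The Digraph}
Take $120$ groups of six variables, so $c=720$ variables in all. Let $P=P_2+P_3$, where
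\[
P_2=\sum_{\text{groups}}\big(x_1^2+x_2^2+x_3^2+x_4^2+x_4x_5+x_5^2+\theta x_6^2\big),\qquad P_3=\sum_{\text{groups}}x_1x_2x_3.
\]

\begin{lemma}[The Weight]\label{lem:weight}
There is an absolute constant $c_0>0$ such that for every $\epsilon>0$ the following holds for all sufficiently large integers $L$ and all $D\ge2$. There is $w:\OO^c\to\mathbb C$, supported on vectors with all conjugates in $[-L,L]$, with $|w(0)|\le\epsilon^D$ and $\re\sum_uw(u)\ge c_0^D$, such that
\[
\re\sum_uw(u)\,\psi(P(u),u)\ge-\epsilon^D\qquad\text{for all additive characters $\psi$ of $\OO^{1+c}$.}
\]
\end{lemma}

We first deduce Theorem~\ref{thm:digraph}, and prove the lemma in the remaining subsections.

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
Fix a small constant $\epsilon$ and a corresponding constant $L$, and let $D$ be large. Let $V$ be the set of $(h,u)\in\OO\times\OO^c$ with $|\sigma_ih|\le L^3$ and $|\sigma_iu_j|\le L$ for all $i,j$, and $|\sigma_1u_j|\le\frac12$ for all $j$. By~\eqref{eq:box} and its converse, $k=|V|$ is within a factor $2^{O(D)}$ of $L^{(c+3)D}$. Put $(h,u)\to(h',u')$ if
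\[
\zeta:=h-h'-P(u-u')=0.
\]

\emph{Property (1).} Under $\sigma_1$, the polynomial $P$ is positive on $[-1,1]^c\setminus\{0\}$, because $\sigma_1\theta>0$ and $|x_1x_2x_3|\le\frac12(x_1^2+x_2^2)$. So it suffices to number $V$ in increasing order of $\sigma_1h$.

\emph{Property (2).} The $i$-th symbol of $(h,u)$ is $(\sigma_ih,\sigma_iu,\sigma_i\theta)$, rounded to a fine grid whose mesh depends only on $L$. Let $R$ consist of the pairs of symbols that occur at some position of some related pair. By uniform continuity, $|\sigma_i\zeta|<\frac12$ whenever the symbols at position $i$ form a pair in $R$. All conjugates of $\zeta$ are $O(L^3)$. If $\zeta\ne0$, their product is a nonzero integer, so a constant fraction $\gamma=\gamma(L)$ of them have absolute value at least $\frac12$.

\emph{Property (3).} Let $I$ be independent. Let $\Gamma=\OO/c_1L^3\OO\times(\OO/4L\OO)^c$ for a large absolute integer $c_1$, so that $|\Gamma|\le2^{O(D)}k$. A nonzero multiple of a positive integer $q$ in $\OO$ has a conjugate of absolute value at least $q$. Hence $V$ embeds in $\Gamma$, and for $x,y\in V$ and $u$ in the support of $w$, the equation $x-y=(P(u),u)$ holds in $\Gamma$ only if it holds exactly. For $x,y\in I$ this forces $x=y$ and $u=0$. Fourier inversion on $\Gamma$ and Parseval's identity give
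\[
|I|\re w(0)=\frac1{|\Gamma|}\sum_\psi\Big|\sum_{x\in I}\psi(x)\Big|^2\re\sum_uw(u)\psi(P(u),u)\ \ge\ \frac{c_0^D|I|^2}{|\Gamma|}-\epsilon^D|I|.
\]
So $|I|\le2(\epsilon/c_0)^D|\Gamma|$, which is at most $2^{-D}k$ for small $\epsilon$.
\end{proof}

\subsection{Exponential Sums}
For adeles $\lambda,\tau,\xi_1,\dots,\xi_c$, let
\[
S_y(\lambda,\tau,\xi)=\sum_{u\in\KK^c}\varphi_y(u)\,e\big(\lambda P_2(u)+\tau P_3(u)+\xi\cdot u\big),
\]
and let $I_y(\lambda,\tau,\xi)$ be the corresponding integral over the adeles. We need the usual Weyl estimates with losses that are only exponential in $D$.

\begin{lemma}[Weyl Estimates]\label{lem:weyl}
Let $X\ge2^D$, and let $\|y\|$ be at least a sufficiently large absolute power of $X$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\hgt(y^2\lambda)$, $\hgt(y^3\tau)$ and all $\hgt(y\xi_i)$ are at most $X$, then $|S_y-I_y|\le X^{O(1)}/\|y\|$.
\item If $\hgt(y^2\lambda),\hgt(y^3\tau)\le X$ and $|S_y|\ge1/X$, then $\dist_y(\xi_i)\le X^{O(1)}$ for all $i$.
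\item If $|S_y|\ge1/X$, then $\dist_{y^3}(\tau)\le X^{O(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The total weight of $\varphi_y$ on $\KK$ is $2^{O(D)}$. If all variables but one are fixed in $\Omega_y$, the phase is quadratic in the remaining variable. For (a), its coefficients satisfy $\hgt(yg_1)\hgt(y^2g_2)\le X^{O(1)}$. So we can replace the sums by integrals one at a time, by the first bound of Lemma~\ref{lem:poisson}. For (b), apply the second bound to the $i$-th variable with $\beta=\xi_i$.

For (c) we first prove a claim, under the same assumptions on $X$ and $y$.
\begin{quote}
\emph{Let $\|z\|\ge\|y\|$. If $\dist_z(\beta x)\le X$ for at least $\|y\|/X$ elements $x\in\KK\cap2\Omega_y$, then $\dist_{yz}(\beta)\le X^{O(1)}$.}
\end{quote}
By~\eqref{eq:count}, the set $\{\omega:\hgt(z\omega)\le X\}$ is covered by $X^{O(1)}$ boxes $\Omega=\Omega_{r/(\dd z)}$, where all $|r|_v\ge1$ and $\|r\|\le2^DX$. For one of them, $\|y\|/X^{O(1)}$ elements $x$ have some $m\in\KK$ with $\beta x-m\in\Omega$. Cut the range of $\sigma_1x$ into $\lceil X^{c_2}\rceil$ equal intervals, where $c_2$ is a large constant. Keep the most popular interval, and subtract one of its pairs $(x,m)$ from all its pairs. This leaves $\|y\|/X^{O(1)}$ pairs with distinct $x\in4\Omega_y$, with $|\sigma_1x|\le4|y_{\sigma_1}|X^{-c_2}$ and $\beta x-m\in2\Omega$.

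For two such pairs, consider $xm'-x'm=x'(\beta x-m)-x(\beta x'-m')$. This element of $\KK$ lies in a box of norm at most $2^{O(D)}X^{1-c_2}\|y\|/\|z\|<1$, so it is zero. Thus $m=\rho x$ for a common $\rho\in\KK$. Let $\Omega_{y'}$ be the smallest box containing all the remaining $x$. Then $\Omega_{y'}\subseteq4\Omega_y$, and $\|y'\|\ge\|y\|/X^{O(1)}$ by~\eqref{eq:box}. Since $(\beta-\rho)y'\in2\Omega$, we obtain $\hgt(yz(\beta-\rho))\le2^{O(D)}\|r\|\|y\|/\|y'\|\le X^{O(1)}$. This proves the claim.

Now let $|S_y|\ge1/X$. The sum over the variables $x_1,x_2,x_3$ of one group is a factor of $S_y$, so it has absolute value at least $X^{-O(1)}$. Only the term $\tau x_1x_2x_3$ couples these variables. Cauchy--Schwarz in $(x_1,x_2)$ gives
\[
\sum_{x_2,x_3,x_3'\in\KK}\varphi_y(x_2,x_3,x_3')\,\Big|\sum_{x_1\in\KK}\varphi_y(x_1)\,e\big(\tau x_1x_2(x_3-x_3')\big)\Big|\ge X^{-O(1)}.
\]
By Lemma~\ref{lem:poisson} and averaging, there are $\|y\|/X^{O(1)}$ differences $h\in\KK\cap2\Omega_y$, each with $\|y\|/X^{O(1)}$ values $x_2$ such that $\dist_y(\tau hx_2)\le X^{O(1)}$. The claim with $z=y$ gives $\dist_{y^2}(\tau h)\le X^{O(1)}$ for these $h$. The claim with $z=y^2$ then gives (c).
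\end{proof}

\subsection{Local Positivity}
Fix a place $v$. For $\lambda,\tau,\xi_i\in\KK_v$, put
\[
\Psi_v(\lambda,\tau,\xi)=\mathop{\mathbb E}_{u\sim\nu_v^c}\chi_v\big(\lambda P_2(u)+\tau P_3(u)+\xi\cdot u\big).
\]
We write $\langle\cdot\rangle$ for the maximum of $1$ and the absolute values of the listed entries.

\begin{lemma}[Decay]\label{lem:decay}
If $v$ is finite, then $|\Psi_v|\le\langle\lambda,\tau,\xi\rangle^{-10}$. If $v$ is real, then $|\Psi_v|=O(\langle\lambda,\tau\rangle^{-10}\langle\xi\rangle^{-1/3})$.
\end{lemma}
\begin{proof}
The expectation is a product over the $120$ groups. At a real place we use the following bound~\cite[Proposition~2.1]{SW01}: an integral with a fixed smooth compactly supported amplitude and a cubic phase is $O(\Lambda^{-1/3})$, where $\Lambda$ is the largest absolute value of a nonconstant coefficient. Every group has the coefficients $\lambda$ and $\tau$, and some group has the largest entry of $\xi$.

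Let $v$ be finite. If $\langle\xi\rangle>\langle\lambda,\tau\rangle$, shift $u$ by a uniform vector with entries of absolute value at most $1/\langle\lambda,\tau\rangle$. This affects only the linear term, and shows that $\Psi_v=0$. It remains to bound each group by $\langle\lambda,\tau\rangle^{-1/12}$. The term $\lambda x_4x_5$ gives the bound $\langle\lambda\rangle^{-1/2}$ by Cauchy--Schwarz. If $|\tau|_v=N_v^l>1$, then Cauchy--Schwarz in $(x_1,x_2)$ bounds the squared absolute value by $\Pr[\tau xh\in\OO_v]$, for uniform $x,h\in\OO_v$. This event requires $x$ or $h$ to have absolute value at most $p=N_v^{-\lceil l/2\rceil}\le\frac12$. So its probability is at most $2p-p^2\le p^{1/3}\le\langle\tau\rangle^{-1/6}$.
\end{proof}

Let $\ell$ be the idele that equals $L$ at $\sigma_2,\dots,\sigma_D$ and $1$ elsewhere. Put $\kappa_v=N_v^{-6}$ at finite places. At real places put $\kappa_v=\kappa$, for an absolute constant $\kappa\in[0.9,1)$ chosen below.

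For $v\ne\sigma_1$, split $\KK_v$ into the shells $\Lambda_{v,0}=\{|\lambda|_v\le1\}$ and $\Lambda_{v,j}=\{N_v^{j-1}<|\lambda|_v\le N_v^j\}$ for $j\ge1$. They carry Lebesgue measure, or Haar measure with $\OO_v$ of mass $1$. For $v=\sigma_1$, let $\Lambda_{v,0}=\{0\}$ with mass $1$, and let the other shells be empty. Given $\tau$ and $\xi$, define
\[
b_v(i,j)=\kappa_v^i\int_{\Lambda_{v,j}}\Psi_v(\lambda+y^2\tau,\,y^3\tau,\,y\xi)\,d\lambda\quad\text{with }y=\ell_v\pi_v^i,\qquad m_v=\sum_{i,j\ge0}b_v(i,j).
\]
Integrating over all $\lambda$ restricts $u$ to the cone $P_2=0$, on which $P$ is odd. This makes $m_v$ real. Mixing the scales $i$ makes it nonnegative.

\begin{lemma}[Local Positivity]\label{lem:local}
If $\kappa$ is close enough to $1$, the following hold for all $\tau$, $\xi$ and $L\ge1$.
\begin{enumerate}[label=(\alph*),nosep]
\item $|b_v(i,j)|=O(\kappa_v^{(i+j)/3})$, and $|b_v(0,0)|\le1$ if $v$ is finite.
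\item $\re m_v\ge0$, and $m_v$ is real if $v\ne\sigma_1$.
\item For $(\tau,\xi)=0$, we have $m_v\ge1-2N_v^{-9}$ if $v$ is finite, and $m_v=\Omega(1)$ if $v$ is real.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:decay} the integral is always $O(1)$, which suffices for $j\le2i$. Since $|y|_v\ge N_v^{-i}$, we have $\langle\lambda+y^2\tau,y^3\tau\rangle\ge\frac12N_v^{-i}|\lambda|_v$. For $j>2i$ the integral is therefore $O(N_v^{j-10(j-i)})=O(N_v^{-4j})$, which suffices too. The bound on $b_v(0,0)$ is immediate.

We prove (b) and (c) together. For $v\ne\sigma_1$, put $a(\tau,\xi)=\int_{\KK_v}\Psi_v(\lambda,\tau,\xi)\,d\lambda$. Substituting $u\mapsto-u$ shows that $\overline{\Psi_v(\lambda,\tau,\xi)}=\Psi_v(-\lambda,\tau,\xi)$, so $a$ is real. By translation invariance,
\[
m_v=\sum_{i\ge0}\kappa_v^i\,a(\omega_i),\qquad\text{where }\omega_i=(y^3\tau,y\xi)\text{ for }y=\ell_v\pi_v^i.
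\]
In the maximum norm we have $|\omega_{i+1}|\le|\omega_i|/N_v$.

Let $v$ be finite. Lemma~\ref{lem:decay} gives $|a(\omega)|\le2\langle\omega\rangle^{-9}$, and $a(\omega)=a(0)\ge1-2N_v^{-9}$ for $|\omega|\le1$. Let $i_0$ be the first index with $|\omega_{i_0}|\le1$. Then $|\omega_{i_0-r}|\ge N_v^r$ for $1\le r\le i_0$, and so
\[
\kappa_v^{-i_0}m_v\ge1-2N_v^{-9}-\sum_{r=1}^{i_0}2N_v^{6r-9r}>0.
\]

Let $v\ne\sigma_1$ be real. By Fourier inversion, $a(0)$ is the density of $P_2(u)$ at $0$. Here $\theta$ is negative, so $P_2(u)$ is a difference of two independent variables whose densities are positive on an interval $(0,r)$. Thus $a(0)>0$. By dominated convergence, $a$ is jointly continuous in $\omega$ and in $\theta\in[-3T_0,-T_0]$. So there is an absolute $\epsilon_0>0$ such that $a(\omega)\ge\epsilon_0$ whenever $|\omega|\le\epsilon_0$. Lemma~\ref{lem:decay} also gives $|a(\omega)|=O(\langle\omega\rangle^{-1/3})$. If $i_0$ is the first index with $|\omega_{i_0}|\le\epsilon_0$, then
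\[
\kappa^{-i_0}m_v\ge\frac{\epsilon_0}{1-\kappa}-\sum_{r=1}^{i_0}O\big(0.9^{-r}2^{-r/3}\big).
\]
The last sum is $O(1)$, so the right-hand side is at least $1$ when $\kappa$ is close to $1$.

For $v=\sigma_1$, the same estimate applies to the terms $\re\Psi_v(y^2\tau,y^3\tau,y\xi)$, with $\omega_i=(y^2\tau,y\xi)$ and $y=2^{-i}$. These terms are at least $\frac12$ for small $|\omega_i|$, and are always $O(\langle\omega_i\rangle^{-1/3})$ in absolute value.
\end{proof}

\subsection{Constructing the Weight}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Let $\mathbf n=(i_v,j_v)_v$ range over the finitely supported families of pairs of nonnegative integers. Put
\[
|\mathbf n|=\prod_vN_v^{i_v+j_v},\qquad y_{\mathbf n}=(\ell_v\pi_v^{i_v})_v,\qquad\kappa_{\mathbf n}=\prod_v\kappa_v^{i_v},\qquad\Lambda_{\mathbf n}=\prod_v\Lambda_{v,j_v}.
\]
Let $H=H_0^D$ for a constant $H_0\ge2$. We will choose $H_0$ large in terms of $\epsilon$, and then $L$ large in terms of $H_0$. For $u\in\KK^c$ define
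\[
w(u)=\sum_{|\mathbf n|\le H}\kappa_{\mathbf n}\,\varphi_{y_{\mathbf n}}(u)\int_{\Lambda_{\mathbf n}}e\Big(\frac{\lambda P_2(u)}{\dd y_{\mathbf n}^2}\Big)\,d\lambda.
\]
The support of $w$ lies in $\Omega_\ell^c$, as required. By~\eqref{eq:count} there are $H^{O(1)}$ terms, and each $\Lambda_{\mathbf n}$ has measure at most $2^DH$. Also $\|y_{\mathbf n}\|\ge\|\ell\|/H$, where $\|\ell\|=L^{D-1}$. Hence $|w(0)|\le H^{O(1)}/\|\ell\|$. It remains to bound the real part of
\begin{equation}\label{eq:M}
M(\tau,\xi)=\sum_uw(u)\,e(\tau P(u)+\xi\cdot u)=\sum_{|\mathbf n|\le H}\kappa_{\mathbf n}\int_{\Lambda_{\mathbf n}}S_{y_{\mathbf n}}\Big(\tau+\frac\lambda{\dd y_{\mathbf n}^2},\,\tau,\,\xi\Big)\,d\lambda
\end{equation}
for all adeles $\tau,\xi_1,\dots,\xi_c$. Shifting these by elements of $\KK$ changes none of the sums $S_{y_{\mathbf n}}$.

\emph{Reduction to small heights.} Suppose that $|M(\tau,\xi)|\ge1/H$. Then one of the sums $S_y$ in~\eqref{eq:M} has absolute value at least $H^{-O(1)}$. By Lemma~\ref{lem:weyl}(c), we can shift $\tau$ so that $\hgt(\ell^3\tau)\le H^3\hgt(y^3\tau)\le H^{O(1)}$. For every term of~\eqref{eq:M} we have $\hgt(y_{\mathbf n}^2\tau)\le\hgt(\ell^3\tau)$ and $\hgt(\lambda/\dd)\le H$. So the first argument of $S_{y_{\mathbf n}}$, multiplied by $y_{\mathbf n}^2$, has height $H^{O(1)}$. By Lemma~\ref{lem:weyl}(b), we can also shift $\xi$ so that all $\hgt(\ell\xi_i)\le H^{O(1)}$. These height bounds hold trivially for $(\tau,\xi)=0$.

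\emph{Factorization.} Under these height bounds, Lemma~\ref{lem:weyl}(a) applies to every term of~\eqref{eq:M}. Each integral $I_y$ is a product over the places. Therefore
\[
\Big|M(\tau,\xi)-\sum_{|\mathbf n|\le H}b_{\mathbf n}\Big|\le\frac{H^{O(1)}}{\|\ell\|},\qquad b_{\mathbf n}=\prod_vb_v(i_v,j_v),
\]
where $b_v$ is evaluated at $(\dd_v\tau_v,\dd_v\xi_v)$. All but finitely many factors of $b_{\mathbf n}$ equal $1$.

\emph{Removing the truncation.} Fix an absolute $\eta\in(0,\frac12]$ with $2^\eta\kappa^{1/3}<1$. By Lemma~\ref{lem:local}(a),
\[
\sum_{\mathbf n}|b_{\mathbf n}|\,|\mathbf n|^\eta\le O(1)^D\prod_{v\text{ finite}}\big(1+O(N_v^{-3/2})\big)=2^{O(D)}.
\]
So the full series $\sum_{\mathbf n}b_{\mathbf n}$ converges absolutely to $\prod_vm_v$, and
\[
\Big|M(\tau,\xi)-\prod_vm_v\Big|\le2^{O(D)}H^{-\eta}+H^{O(1)}/L^{D-1}.
\]
By Lemma~\ref{lem:local}(b), the factor at $\sigma_1$ has nonnegative real part and all other factors are nonnegative reals. Thus $\re\prod_vm_v\ge0$. By Lemma~\ref{lem:local}(c), the product is at least $2^{-O(D)}$ at $(\tau,\xi)=0$. None of the implied constants depends on $H_0$ or $L$, and we may assume that $\epsilon$ is small. Choosing first $H_0$ and then $L$ large makes $1/H$, $|w(0)|$ and the last error at most $\epsilon^D$. This proves the lemma, and with it Theorems~\ref{thm:digraph} and~\ref{thm:lower}.
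\end{proof}

\end{document}
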